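\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath, amssymb, stmaryrd, mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title[Area-tilted ensembles and the Airy line ensemble]{Universality of the Airy line ensemble for area-tilted random walks and diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}^{\mathrm{Airy}}}
\newcommand{\ii}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\Var}{Var}
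\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{abstract}
We study $N$ ordered random walks above a hard wall, periodic in time with period $L$, where the $i$-th walk is penalized by $a_i/M$ times the area below it. The steps are real-valued, with any potential whose second derivative is bounded away from zero and infinity. We prove that after a deterministic shift the top curves converge uniformly on compact sets to the Airy line ensemble whenever $M$, $N$ and $L/M^{2/3}$ tend to infinity, the tilts are bounded away from zero, and each $a_i$ tends to the same constant. No relation between these rates is required. As a consequence, the Brownian line ensembles with geometric area tilts of Caputo, Ioffe, and Wachtel converge to the Airy line ensemble as the number of curves tends to infinity and the ratio of the tilts tends to one, in any order. This extends the theorem of Dimitrov and Serio (2023) on the Dyson Ferrari--Spohn diffusion, which is the determinantal member of the family. We replace exact formulas by a rigidity estimate derived from log-concavity, together with the characterization theorem of Aggarwal and Huang.
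\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{sec1}

\subsection{Background and motivation}\label{sec1.1}
This paper concerns ordered random walks that are pressed against a hard wall by an area penalty. They serve as a simplified description of the level lines of low-temperature interfaces in three dimensions. One takes $N$ walks $X_1>\cdots>X_N>0$ and multiplies the weight of their trajectories by
\begin{equation}\label{tilt}
\exp\left(-\sum_{i=1}^N\frac{a_i}{M}\sum_t X_i(t)\right),
\end{equation}
where $M$ is large. The natural scales are then $M^{1/3}$ in space and $M^{2/3}$ in time. The most studied choice is $a_i=\mathfrak a\mathfrak b^{i-1}$. The case $\mathfrak b=1$ is related to facet edges in the 3D Ising model \cite{IVW,FS}, and the case $\mathfrak b>1$ to the solid-on-solid model above a floor \cite{CIW1}.

For fixed $\mathfrak b>1$, Caputo, Ioffe, and Wachtel \cite{CIW1,CIW2} showed that the Brownian version of the model has a limit as $N\to\infty$, with no recentering. Its Gibbs states and mixing properties are studied in \cite{DLZ,CG,BCG,GW}, and it is obtained from random walks in \cite{Ser,HKS}. No exact formulas are known for it. The question of its scaling limit as $\mathfrak b\downarrow1$ was raised in \cite[Section 3.5.2]{CIW2}.

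For $\mathfrak b=1$ and fixed $N$, Ioffe, Velenik, and Wachtel \cite{IVW} proved that the walks converge as $M\to\infty$ to the Dyson Ferrari--Spohn diffusion. Ferrari and Shlosman \cite{FS} showed that the recentered top curve of this diffusion tends to the $\mathrm{Airy}_2$ process as $N\to\infty$. Dimitrov and Serio \cite{DS} upgraded this to uniform convergence of all the top curves to the Airy line ensemble. The last two results rely on determinantal formulas. These are available only if the tilts are exactly equal and the limit $M\to\infty$ has been taken first.

We remove both restrictions. We allow unequal tilts and a non-integrable class of steps, and $N$ may grow at any rate relative to $M$. The closest earlier result for general steps that we know of is due to Denisov, FitzGerald, and Wachtel \cite{DFW}. They prove convergence to the Airy line ensemble for ordered walks with no wall or tilt. Their class of steps is wider than ours, but the number of walks must be at most a small power of the number of steps. For exactly solvable steps see \cite{DNV}.

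\subsection{Area-tilted ensembles and the Airy line ensemble}\label{sec1.2}
In this section we define the objects in our theorems. We write $\ii{p,q}=[p,q]\cap\Z$ and $\Z_L=\Z/L\Z$, and we put $\nabla f(t)=f(t+1)-f(t)$.

Throughout the paper we fix $\kappa\in(0,1/2]$ and $V\in C^2(\R)$ such that $e^{-V}$ is a probability density with mean $0$ and variance $1$, and
\begin{equation}\label{convex}
\kappa\le V''(x)\le\kappa^{-1}\quad\text{for all }x\in\R.
\end{equation}
We do not assume that $V$ is even.

\begin{definition}\label{DefWalk}
We call $(M,N,L,\vec a)$ \emph{admissible} if $M\ge3$ is real, $N\ge1$ and $L\ge4M^{2/3}$ are integers, and $\vec a\in[\kappa,\infty)^N$. For such parameters let $X=(X_i(t):i\in\ii{1,N},\,t\in\Z_L)$ have density proportional to $e^{-H}\mathbf 1_\Omega$, where
\begin{equation}\label{Ham}
H(x)=\sum_{i=1}^N\sum_{t\in\Z_L}\Big(V(\nabla x_i(t))+\frac{a_i}{M}x_i(t)\Big),\qquad
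\Omega=\{x_1(t)>\cdots>x_N(t)>0\text{ for all }t\}.
\end{equation}
We set $X_i=0$ for $i>N$, and extend $X_i$ to $\R$ by periodicity and linear interpolation. The \emph{rescaled walk ensemble} is $\cX_i(t)=M^{-1/3}X_i(tM^{2/3})$.
\end{definition}

We next describe the Brownian ensembles. For $\vec a\in(0,\infty)^N$ consider the operator
\begin{equation}\label{Schr}
\mathsf H=-\frac12\Delta+\sum_{i=1}^Na_ix_i\quad\text{on }\{x_1>\cdots>x_N>0\}
\end{equation}
with Dirichlet boundary conditions, and let $\psi>0$ be its normalized ground state. We write $\cX^{N,\vec a}$ for the stationary diffusion with generator $\frac12\Delta+\operatorname{grad}\log\psi\cdot\operatorname{grad}$ and fixed-time density $\psi^2$. Curves of index larger than $N$ are again set to zero.

If $a_i\equiv1/2$, then $\psi$ is a determinant of shifted Airy functions, and $\cX^{N,\vec a}$ is the Dyson Ferrari--Spohn diffusion in the normalization of \cite{DS}. If $a_i=\mathfrak b^{i-1}/2$ with $\mathfrak b>1$, then $\cX^{N,\vec a}$ converges weakly as $N\to\infty$ to the ensemble of Caputo, Ioffe, and Wachtel, which we denote by $\cX^{\infty,\mathfrak b}$. See \cite{CIW2,DLZ}, or the summary in \cite[Section 1.2]{GW}.

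The \emph{Airy line ensemble} $\cA=\{\cA_i\}_{i\ge1}$ is the stationary family of ordered continuous curves whose finite-dimensional distributions are given by the extended Airy kernel \cite{PS,CH}. We regard all ensembles as random elements of $C(\N\times\R)$, with the topology of uniform convergence on compact sets.

\subsection{Main results}\label{sec1.3}
For any of the area-tilted ensembles $\cX$ above we put
\begin{equation}\label{center}
\widetilde\cX_i(t)=\cX_i(2t)-\E[\cX_1(0)]+\E[\cA_1(0)].
\end{equation}
The shift in \eqref{center} is deterministic.

\begin{theorem}\label{mainWalk}
Let $\cX^m$, $m\ge1$, be rescaled walk ensembles with admissible parameters $(M_m,N_m,L_m,\vec a^{\,m})$. Suppose that as $m\to\infty$,
\begin{equation}\label{limits}
M_m\to\infty,\qquad N_m\to\infty,\qquad L_m/M_m^{2/3}\to\infty,\qquad a_i^m\to1/2\ \text{ for each fixed }i.
\end{equation}
Then $\widetilde\cX^m$ converges weakly to $\cA$ in $C(\N\times\R)$.
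\end{theorem}

\begin{theorem}\label{mainBM}
Let $\cX^m$, $m\ge 1$, be one of the following sequences.
\begin{enumerate}
\item[(a)] $\cX^m=\cX^{N_m,\vec a^{\,m}}$, where $N_m\to\infty$, $\inf_{i,m}a_i^m>0$, and $a_i^m\to1/2$ for each fixed $i$.
\item[(b)] $\cX^m=\cX^{\infty,\mathfrak b_m}$, where $\mathfrak b_m>1$ and $\mathfrak b_m\to1$.
\end{enumerate}
Then $\widetilde\cX^m$ converges weakly to $\cA$ in $C(\N\times\R)$.
\end{theorem}

The value $1/2$ is a normalization, since only $a_i/M$ enters \eqref{tilt}. Thus Theorem \ref{mainWalk} covers the tilts $\mathfrak a\mathfrak b^{i-1}$ on a circle of length $2M$, as $M\to\infty$, $N\to\infty$ and $\mathfrak b\downarrow1$ at arbitrary rates. This includes $N\gg M$, where the deep walks are much closer together than the size of a free step.

\begin{remark}
The case $a_i\equiv1/2$ of Theorem \ref{mainBM}(a) gives \cite[Theorem 1]{DS}. Indeed, by the one-point convergence in \cite{FS}, the shift in \eqref{center} must then be $(3\pi N/2)^{2/3}+o(1)$.
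\end{remark}

\begin{remark}
None of the three divergences in \eqref{limits} can be dropped. If $M_m$ stays bounded, then any limit has piecewise linear curves. If $N_m$ stays bounded, it has finitely many distinct curves. If $L_m/M_m^{2/3}$ stays bounded, it is periodic; periodic analogues of $\cA$ are constructed in \cite{DSYZ}.
\end{remark}

\begin{remark}
Our proof uses the convexity \eqref{convex} and invariance under time shifts. It does not cover integer-valued steps or walks pinned at the ends of a finite interval. We also do not evaluate $\E[\cX_1(0)]$.
\end{remark}

The proof of Theorem \ref{mainWalk} runs as follows. By the parabolic shift of \cite{DS} and the theorem of Aggarwal and Huang \cite{AH}, a stationary ensemble with the area-tilted Brownian Gibbs property is an Airy line ensemble plus an independent \emph{random} constant. The difficulty is that $X_1$ is a sum of $N$ gaps, whose fluctuations could accumulate. They could destroy tightness under every deterministic centering, or survive as the random constant. We exclude both possibilities in Proposition \ref{rigid}. It states that a time average of the $k$-th rescaled curve has variance $O(k^{-1/9})$, uniformly in all parameters.

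The Brascamp--Lieb inequality \cite{BL} does not give this bound directly, because the Hessian of $H$ does not couple different curves. In Section \ref{sec2} we use log-concavity and time invariance to bound the individual gaps. In Section \ref{sec3} we integrate out, on every second curve, one coefficient per time window. The windows are long enough for the curve to feel its neighbor, so the ordering constraint turns into a strictly convex interaction with high probability. The quantile Brascamp--Lieb inequality of Magazinov and Peled \cite{MP} then gives the variance bound. Both theorems are proved in Section \ref{sec4}. Log-concavity has also been used recently to study concentration of the half-space Airy line ensembles \cite{HY}.

\section{Log-concavity and gap estimates}\label{sec2}

In this section we collect facts about log-concave measures and use them to estimate the gaps between the walks. In Sections \ref{sec2} and \ref{sec3} the parameters are arbitrary admissible ones. The letters $C,c$ denote positive constants that depend only on $\kappa$ and may change between occurrences.

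\subsection{Log-concave measures}\label{sec2.1}
We use the following known results.
\begin{enumerate}
\item[(L1)] Marginals of log-concave functions are log-concave (Pr\'ekopa's theorem, see \cite{BL}). Hence linear images of log-concave laws are log-concave. Also, $y\mapsto\P((\zeta,y)\in K)$ is log-concave if $\zeta$ has a log-concave density and $K$ is convex.
\item[(L2)] A log-concave law on $\R$ is a point mass or has a log-concave density, and this class is closed under weak limits \cite{Bor}. If $\zeta$ has such a law, then $\P(\zeta\ge\E\zeta)\ge1/e$ \cite[Lemma 5.4]{LV}. If moreover $\zeta\ge0$ and $\E\zeta\le\ell$, then $\P(\zeta>r\ell)\le e^{1-r/e}$ for $r\ge 0$. This follows from Markov's inequality at $r=e$ and log-concavity of the tail.
\item[(L3)] Suppose that $\zeta$ takes values in a Euclidean space, with density $e^{-\kappa|\cdot|^2/2}$ times a log-concave function. Then $\P(|f(\zeta)-\E f(\zeta)|\ge r)\le2e^{-\kappa r^2/2}$ for every $1$-Lipschitz $f$ and $r\ge 0$; see \cite{BoL}.
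\item[(L4)] Let $Z$ have density $e^{-\Phi}$ on a Euclidean space, with $\Phi$ convex and $(-\infty,\infty]$-valued. Write $\Phi''(z)[v]$ for the quadratic form of its Hessian, which exists for almost every $z$ with $\Phi(z)<\infty$. Let $F$ be linear and $R>0$. If
$$\P\big(F(v)^2\le R\,\Phi''(Z)[v]\text{ for all }v\big)\ge1/2,$$
then $\Var F(Z)\le CR$ with an absolute constant $C$ \cite[Theorem 1.1]{MP}.
\end{enumerate}

\begin{definition}\label{DefStiff}
A law on $\R^{\ii{1,d}\times\Z_L}$ is \emph{stiff} if its density is $\exp(-\frac\kappa2\|\nabla x\|^2)$ times a log-concave function, where $\|\nabla x\|^2=\sum_{i,t}(\nabla x_i(t))^2$.
\end{definition}

By \eqref{convex} the law of $X$ is stiff. It is also invariant under rotations of $\Z_L$. Stiffness is preserved by taking products and by conditioning on convex sets. If $x$ has a stiff law, then by (L1) the vector $\nabla x$, viewed in the range of $\nabla$, satisfies the hypothesis of (L3).

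In particular, let $D$ be a signed sum of at most four curves of a stiff law, and suppose that its increments have mean zero. Since $D(t)-D(s)$ is a $C|t-s|^{1/2}$-Lipschitz function of $\nabla x$, we have
\begin{equation}\label{incr}
\E|D(t)-D(s)|^4\le C|t-s|^2,\qquad \P\Big(\max_{s\le t\le s+n}|D(t)-D(s)|>r\Big)\le Cn^2r^{-4}.
\end{equation}
The second bound follows from the first by \cite[Theorem 10.2]{Bil}.

Finally, suppose that $\Psi:\R^{\Z_L}\to[0,1]$ is log-concave and rotation invariant. Averaging the $L$ rotations of $y$ gives
\begin{equation}\label{average}
\Psi(y)\le\Psi\Big(L^{-1}\sum_{t\in\Z_L}y(t)\Big),
\end{equation}
where the argument on the right is a constant function.

\subsection{Gap estimates}\label{sec2.2}
We write $Y_i=X_i-X_{i+1}$ for the gaps, and for $i\in\ii{1,N}$ we put
\begin{equation}\label{pressure}
b_i=\frac{a_1+\cdots+a_i}{M}\ge\frac{\kappa i}{M}.
\end{equation}

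\begin{lemma}\label{gapExp}
For $i\in\ii{1,N}$ and $r\ge0$ we have $\P(\min_tY_i(t)>r)=e^{-b_iLr}$ and $\P(Y_i(0)>r)\le e^{-b_ir}$.
\end{lemma}
\begin{proof}
Raising the top $i$ curves by $r$ at all times is a translation that maps $\Omega$ onto the part of $\Omega$ where the $i$-th gap always exceeds $r$. It increases $H$ by $b_iLr$, which proves the identity. By (L1), the function $\Psi(y)=\P(Y_i(t)>y(t)\text{ for all }t)$ is log-concave. The inequality follows from \eqref{average} with $y=r\mathbf 1_{\{0\}}$.
\end{proof}

Lemma \ref{gapExp} is too weak when $b_i$ is small. To improve it we need a small ball estimate, which we prove by successive conditioning in the style of the Khatri--\v Sid\'ak inequality. Put $\osc f=\max f-\min f$.

\begin{lemma}\label{smallball}
Let $\nu$ be a stiff, rotation invariant law on $\R^{\ii{1,N}\times\Z_L}$. Let $y_i=x_i-x_{i+1}$, with $x_{N+1}=0$. If $i\in\ii{1,N}$ and $1\le\ell\le L^{1/2}$, then $\nu(\osc y_i\le C\ell)\ge4^{-2L/\ell^2}$.
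\end{lemma}
\begin{proof}
Take two independent samples $x,x'$ from $\nu$, and put
$$D(t)=(y_i-y_i')(t)-(y_i-y_i')(0).$$
Let $n=\lceil\ell^2\rceil$, $J=\lceil L/n\rceil\le2L/\ell^2$ and $s_j=\min(jn,L)$. For $A>0$ and $j\in\ii{1,J}$ define
$$G_j=\Big\{\max_{s_{j-1}\le t\le s_j}|D(t)-D(s_{j-1})|\le A\ell\Big\},\qquad B_j=G_j\cap\{|D(s_j)|\le A\ell\}.$$
These sets are convex, and invariant under exchanging $x$ and $x'$. The exchange sends $D$ to $-D$. Hence, after conditioning on any intersection of them, $(x,x')$ is still stiff and $D$ is symmetric.

Condition on $B_1\cap\cdots\cap B_{j-1}$. By \eqref{incr}, the event $G_j$ has probability at least $1/2$ if $A=A(\kappa)$ is large. Now condition also on $G_j$. Then $D(s_j)$ is symmetric, log-concave and supported in $[-2A\ell,2A\ell]$, so it lies in $[-A\ell,A\ell]$ with probability at least $1/2$. Therefore $B_1\cap\cdots\cap B_J$ has probability at least $4^{-J}$. On this event $\osc(y_i-y_i')\le4A\ell$.

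Put $\Psi(y)=\nu(\osc(y_i-y)\le4A\ell)$. By Fubini's theorem, $\Psi(y)\ge4^{-J}$ for some deterministic $y$. The function $\Psi$ is log-concave by (L1) and rotation invariant. By \eqref{average} we may take $y$ to be constant, and the lemma follows.
\end{proof}

\begin{lemma}\label{gapMean}
For $i\in\ii{1,N}$ we have $\E Y_i(0)\le C(M/i)^{1/3}$.
\end{lemma}
\begin{proof}
Put $\ell=(M/i)^{1/3}$ and $\mu=\E Y_i(0)$, so that $b_i\ge\kappa\ell^{-3}$. If $\ell\le1$, then Lemma \ref{gapExp} gives $\mu\le1/b_i\le\ell/\kappa$.

Suppose that $\ell>1$, and note that $\ell^2\le M^{2/3}\le L$. The event $\{L^{-1}\sum_tY_i(t)\ge\mu\}$ has probability at least $1/e$ by (L2). The law of $X$ conditioned on it is stiff and rotation invariant, so Lemma \ref{smallball} gives
$$\P\Big(\min_tY_i(t)\ge\mu-C\ell\Big)\ge e^{-1}4^{-2L/\ell^2}\ge e^{-4L/\ell^2}.$$
Comparing with the identity in Lemma \ref{gapExp}, we get $\mu\le C\ell+4/(b_i\ell^2)\le(C+4/\kappa)\ell$.
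\end{proof}

The last lemma of this section will prevent curves from merging in the limit.

\begin{lemma}\label{gapLower}
For $i\in\ii{1,N}$ we have $\P(Y_i(0)>M^{1/3})\ge\exp(-i/\kappa-2(a_1+\cdots+a_i))$.
\end{lemma}
\begin{proof}
Let $n=\lceil M^{2/3}\rceil$, so that $2n\le L$. For $|t|\le L/2$ put $w_j(t)=M^{1/3}(1-|t|/n)_+$ if $j\le i$, and $w_j(t)=0$ if $j>i$. The set $\Omega+w$ lies in $\Omega$, and on it the $i$-th gap at time $0$ exceeds $M^{1/3}$. By Jensen's inequality,
$$\P(Y_i(0)>M^{1/3})\ge\E e^{H(X)-H(X+w)}\ge e^{-\E[H(X+w)-H(X)]}.$$
By \eqref{convex},
$$H(X+w)-H(X)\le\sum_{j,t}V'(\nabla X_j(t))\nabla w_j(t)+\frac{iM^{2/3}}{\kappa n}+b_iM^{1/3}n.$$
The sum has mean zero, since $\E V'(\nabla X_j(t))$ does not depend on $t$ and $\sum_t\nabla w_j(t)=0$. The other two terms total at most $i/\kappa+2Mb_i$.
\end{proof}

\section{Rigidity of the deep curves}\label{sec3}

In this section we prove our main estimate. Let $\tau\ge2$ be the largest power of two not exceeding $M^{2/3}$, and write $\bar f=\tau^{-1}\sum_{t=0}^{\tau-1}f(t)$. We denote the standard deviation by $\sd$, and recall that it satisfies the triangle inequality.

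\begin{proposition}\label{rigid}
For all admissible parameters and all $k\in\{1,2,4,8,\dots\}$,
$$\Var\bar X_k\le CM^{2/3}k^{-1/9}\qquad\text{and}\qquad\Var X_1(0)\le CM^{2/3}.$$
\end{proposition}

We bound $\bar X_k-\bar X_{2k}$ for each dyadic $k$ separately. Section \ref{sec3.1} contains the convexity estimate. Sections \ref{sec3.2} and \ref{sec3.3} apply it for $k\le M^{6/5}$ and $k>M^{6/5}$, respectively.

\subsection{Convexity from the ordering constraint}\label{sec3.1}
Fix $n,J\in\N$ with $2nJ=\tau$, and a set $\mathcal I\subset\ii{2,N}$ that contains no two consecutive integers. For $j\in\ii{0,J-1}$ let
$$I_j=\ii{2nj,2n(j+1)-1},\qquad t_j=(2j+1)n,\qquad\varphi_j(t)=(1-|t-t_j|/n)_+.$$
A \emph{cell} is a pair $\omega=(i,j)\in\mathcal I\times\ii{0,J-1}$. Let $\phi_\omega$ be the configuration that equals $\varphi_j$ on curve $i$ and vanishes on the other curves. Let $\mathsf E$ be the space of configurations $z$ such that
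$$z_i(t_j)=\tfrac12\big(z_i(t_j-n)+z_i(t_j+n)\big)\quad\text{for every cell }(i,j).$$
As before, curve $N+1$ of any configuration is zero. For $v\in\mathsf E$ and a cell $(i,j)$ we have
\begin{equation}\label{orth}
\sum_{t\in I_j}\nabla v_i(t)\nabla\varphi_j(t)=0,\qquad\sum_{t\in I_j}(\nabla\varphi_j(t))^2=\frac2n.
\end{equation}
There is a unique decomposition $X=Z+\sum_\omega\xi_\omega\phi_\omega$ with $Z\in\mathsf E$ and $\xi_\omega\in\R$. By (L1), $Z$ has a density $e^{-\Phi}$ on $\mathsf E$ with $\Phi$ convex.

For $\omega=(i,j)$ let $H_\omega$ be the sum of the terms in \eqref{Ham} with curve index $i$ and $t\in I_j$. Then $H_0=H-\sum_\omega H_\omega$ depends only on $z$. The curves $i\pm1$ carry no cells. Hence the constraints in $\Omega$ that involve $\xi_\omega$ say exactly that $\alpha_\omega(z)<\xi_\omega<\beta_\omega(z)$, where
\begin{equation}\label{ends}
\alpha_\omega(z)=\max_{|t-t_j|<n}\frac{z_{i+1}(t)-z_i(t)}{\varphi_j(t)},\qquad
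\beta_\omega(z)=\min_{|t-t_j|<n}\frac{z_{i-1}(t)-z_i(t)}{\varphi_j(t)}.
\end{equation}
Given $Z=z$, the $\xi_\omega$ are therefore independent, with probability densities $\pi_\omega(\xi)\propto e^{-H_\omega(z+\xi\phi_\omega)}$ on $[\alpha_\omega,\beta_\omega]$. On the open set where $\Phi$ is finite, we have up to an additive constant
\begin{equation}\label{PhiSum}
\Phi=H_0+\sum_\omega\Phi_\omega,\qquad\Phi_\omega(z)=-\log\int_{\alpha_\omega(z)}^{\beta_\omega(z)}e^{-H_\omega(z+\xi\phi_\omega)}\,\mathrm d\xi.
\end{equation}

Call $z$ \emph{regular} if $\Phi(z)<\infty$ and each maximum and minimum in \eqref{ends} coincides near $z$ with one of the linear functions defining it. Almost surely $Z$ is regular, and $\Phi$ is $C^2$ near regular points. The next lemma adapts the transport formula of Ball, Barthe, and Naor \cite{BBN} for the second derivative of a marginal to an interval with moving endpoints.

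\begin{lemma}\label{Hess}
Let $z$ be regular and $v\in\mathsf E$. There are $h_\omega\in C^1([\alpha_\omega,\beta_\omega])$ with $h_\omega(\alpha_\omega)=\partial_v\alpha_\omega(z)$ and $h_\omega(\beta_\omega)=\partial_v\beta_\omega(z)$, such that
\begin{equation}\label{HessEq}
\Phi''(z)[v]\ge\kappa\|\nabla v\|^2+\sum_\omega\int_{\alpha_\omega}^{\beta_\omega}\Big(\frac{2\kappa}{n}h_\omega^2+(h_\omega')^2\Big)\pi_\omega\,\mathrm d\xi.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\omega=(i,j)$ and drop it from $\alpha,\beta,\pi,h$. The density $\pi$ is positive on $[\alpha,\beta]$, so we can define $h$ by
$$h(\xi)\pi(\xi)=\pi(\alpha)\,\partial_v\alpha+\int_\alpha^\xi\big(\partial_vH_\omega(z+\eta\phi_\omega)-\gamma\big)\pi(\eta)\,\mathrm d\eta,$$
with the constant $\gamma$ chosen so that $h(\beta)=\partial_v\beta$. For small $s$, the map $\xi\mapsto\xi+sh(\xi)$ is a diffeomorphism from $[\alpha(z),\beta(z)]$ onto $[\alpha(z+sv),\beta(z+sv)]$. Thus $\Phi_\omega(z+sv)=-\log\int_\alpha^\beta e^{-G(s,\xi)}\,\mathrm d\xi$, where
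$$G(s,\xi)=H_\omega\big(z+\xi\phi_\omega+s(v+h(\xi)\phi_\omega)\big)-\log(1+sh'(\xi)).$$
Differentiating twice at $s=0$ gives
$$\Phi_\omega''(z)[v]=\E_\pi[\partial_s^2G(0,\cdot)]-\Var_\pi(\partial_sG(0,\cdot)).$$
Since $\pi'/\pi=-\partial_{\phi_\omega}H_\omega$, we have $\partial_sG(0,\cdot)=\partial_vH_\omega-(h\pi)'/\pi=\gamma$. So the variance vanishes. By \eqref{convex} and \eqref{orth},
$$\partial_s^2G(0,\xi)\ge\kappa\sum_{t\in I_j}(\nabla v_i(t))^2+\frac{2\kappa}{n}h(\xi)^2+h'(\xi)^2.$$
We sum over $\omega$ in \eqref{PhiSum}. The Hessian of $H_0$ supplies the remaining terms of $\kappa\|\nabla v\|^2$.
\end{proof}

To use \eqref{HessEq} we need lower bounds on $\pi_\omega$. Put $S_\omega(x)=\sum_{t\in I_j}V'(\nabla x_i(t))\nabla\varphi_j(t)$. Then
\begin{equation}\label{slope}
-(\log\pi_\omega)'(\xi)=S_\omega(z+\xi\phi_\omega)+\frac{na_i}{M},\qquad0\le-(\log\pi_\omega)''\le\frac{2}{\kappa n}.
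\end{equation}
By rotation invariance $S_\omega(X)$ has mean zero. It is a $\kappa^{-1}(2/n)^{1/2}$-Lipschitz function of $\nabla X$, so (L3) gives
\begin{equation}\label{slopeTail}
\P\big(|S_\omega(X)|>\rho n^{-1/2}\big)\le2e^{-c\rho^2}\quad\text{for }\rho>0.
\end{equation}

We also record how to pass from one time per cell to the full time average. If $f$ is a sum of gaps, then $\bar f$ is the average over $r\in\ii{0,2n-1}$ of the variables $J^{-1}\sum_jf(2nj+r)$. These all have the same law, so for each $r$
\begin{equation}\label{sample}
\sd(\bar f)\le\sd\Big(J^{-1}\sum_{j=0}^{J-1}f(2nj+r)\Big).
\end{equation}

\subsection{Sparse blocks}\label{sec3.2}
The gaps with index in $\ii{k,2k-1}$ have size at most of order $\ell=(M/k)^{1/3}$. We take $n$ somewhat larger than $\ell^2$, so that lowering $\xi_\omega$ brings a curve into contact with the curve below it at bounded cost.

\begin{lemma}\label{sparse}
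There is $k_0=k_0(\kappa)$ such that $\sd(\bar X_k-\bar X_{2k})\le CM^{1/3}k^{-1/18}$ for $k_0\le k\le M^{6/5}$.
\end{lemma}
\begin{proof}
Put $\rho=k^{1/36}$, and let $n$ be the largest power of two not exceeding $M^{2/3}k^{-5/9}\ge1$. Then $J=\tau/(2n)$ satisfies $k^{5/9}/4\le J\le k^{5/9}$, and it is an integer if $k_0$ is large. Let $\mathcal I$ consist of the even elements, or of the odd elements, of $\ii{k,2k-1}\cap\ii{1,N}$. Define
$$F(x)=J^{-1}\sum_{i\in\mathcal I}\sum_{j=0}^{J-1}(x_i-x_{i+1})(2nj).$$
Every $\phi_\omega$ vanishes at the times $2nj$, so $F(X)=F(Z)$. By \eqref{sample}, it suffices to prove for both choices of $\mathcal I$ that $\Var F(Z)\le CM^{2/3}k^{-1/9}$.

For $\omega=(i,j)$ consider the event
$$G_\omega=\big\{Y_i(t_j)\le n^{1/2}/\rho\ \text{ and }\ |S_\omega(X)|\le\rho n^{-1/2}\big\},$$
which depends only on $(Z,\xi_\omega)$. Our choice of $n$ gives $n^{1/2}/\rho\ge2^{-1/2}\rho\,(M/k)^{1/3}$. By Lemma \ref{gapMean}, (L2) and \eqref{slopeTail}, we have $\P(G_\omega^c)\le Ce^{-c\rho}$.

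Call a regular $z$ \emph{good} if $\P(G_\omega\mid Z=z)\ge1/2$ for every cell. There are at most $kJ\le k^2$ cells. By Markov's inequality, $Z$ is good with probability at least $1-Ck^2e^{-c\rho}$, and this exceeds $1/2$ if $k_0$ is large.

Fix a good $z$, a vector $v\in\mathsf E$ and a cell $\omega=(i,j)$, and let $h=h_\omega$ be given by Lemma \ref{Hess}. Let $\Gamma$ be the set of values of $\xi_\omega$ for which $G_\omega$ occurs, so that $\int_\Gamma\pi\ge1/2$. Let $\xi\in\Gamma$. By \eqref{ends}, $\xi-\alpha$ is at most the $i$-th gap of $z+\xi\phi_\omega$ at time $t_j$. Hence $\xi-\alpha\le n^{1/2}/\rho$. For $\eta\in[\alpha,\xi]$, Taylor's formula, \eqref{slope} and $a_i>0$ give
$$\log\frac{\pi(\xi)}{\pi(\eta)}\le\rho n^{-1/2}(\xi-\eta)+\frac{(\xi-\eta)^2}{\kappa n}\le1+\kappa^{-1}.$$
By the Cauchy--Schwarz inequality it follows that
$$h(\alpha)^2\le2h(\xi)^2+2(\xi-\alpha)\int_\alpha^\xi(h')^2\le2h(\xi)^2+\frac{Cn^{1/2}}{\pi(\xi)}\int_\alpha^\beta(h')^2\pi.$$
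We multiply by $\pi(\xi)$ and integrate over $\Gamma$, which has Lebesgue measure at most $n^{1/2}$. This yields
\begin{equation}\label{trace}
h(\alpha)^2\le Cn\int_\alpha^\beta\Big(\frac{2\kappa}{n}h^2+(h')^2\Big)\pi.
\end{equation}

Put $u_i=v_i-v_{i+1}$. Since $z$ is regular, $h(\alpha)=-u_i(t^*)/\varphi_j(t^*)$ for some $t^*$ with $|t^*-t_j|<n$. Thus $|u_i(t^*)|\le|h(\alpha)|$, and
$$u_i(2nj)^2\le2h(\alpha)^2+4n\sum_{t\in I_j}(\nabla u_i(t))^2.$$
Summing over the cells and using \eqref{trace} and \eqref{HessEq}, we get $\sum_{(i,j)}u_i(2nj)^2\le Cn\,\Phi''(z)[v]$. Consequently,
$$F(v)^2\le\frac{kJ}{J^2}\sum_{(i,j)}u_i(2nj)^2\le\frac{Ckn}{J}\,\Phi''(z)[v]\le CM^{2/3}k^{-1/9}\,\Phi''(z)[v].$$
This holds for all $v$ and all good $z$, so (L4) completes the proof.
\end{proof}

\subsection{Dense blocks}\label{sec3.3}
For $k>M^{6/5}$ the gaps are much smaller than a free step. We integrate out single heights, which then couple the curve above directly to the curve below. Curves with an exceptionally large tilt are treated separately.

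\begin{lemma}\label{dense}
There is $k_0=k_0(\kappa)$ such that $\sd(\bar X_k-\bar X_{2k})\le CM^{1/3}k^{-1/18}$ for even $k\ge k_0$ with $k>M^{6/5}$.
\end{lemma}
\begin{proof}
We may assume that $k\le N$. Put $\rho=k^{1/36}$, $n=1$ and $J=\tau/2$, and note that $M^{2/3}\le k^{5/9}$. We group the gaps into pairs $Y_{i-1}+Y_i$, indexed by the odd $i\in\ii{k+1,2k-1}$ with $i\le N$. These pairs sum to $X_k-X_{2k}$, except possibly for the single gap $Y_N$. Let $\mathcal I$ be the set of those indices with $a_i/M\le b_{i-1}/\rho$, and let $\mathcal I'$ be the set of the others.

If $i\in\mathcal I'$, then $b_i>(1+1/\rho)b_{i-1}$. Summing a geometric series gives $\sum_{i\in\mathcal I'}b_{i-1}^{-1}\le(1+\rho)/b_k$. By Lemma \ref{gapExp} we have $\sd(\bar Y_i)\le\sqrt2/b_i$ for every $i\le N$. So the pairs in $\mathcal I'$ and the unpaired gap contribute at most
$$C\rho/b_k\le C\rho M/k\le CM^{1/3}k^{-5/12}$$
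to the standard deviation.

For the remaining pairs put
$$F(x)=J^{-1}\sum_{i\in\mathcal I}\sum_{j=0}^{J-1}(x_{i-1}-x_{i+1})(t_j).$$
Again $F(X)=F(Z)$, and by \eqref{sample} it suffices to bound $\Var F(Z)$. For $\omega=(i,j)$ let
$$G_\omega=\big\{Y_{i-1}(t_j)+Y_i(t_j)\le\rho/b_{i-1}\ \text{ and }\ |S_\omega(X)|\le\rho\big\}.$$
By Lemma \ref{gapExp} and \eqref{slopeTail}, $\P(G_\omega^c)\le Ce^{-c\rho}$. There are at most $k\tau\le k^2$ cells. Defining good points as in the previous proof, we see that $Z$ is good with probability at least $1/2$ if $k_0$ is large.

Let $z$ be good and fix a cell. Since $n=1$, \eqref{ends} gives $\beta-\alpha=(z_{i-1}-z_{i+1})(t_j)$. As $G_\omega$ occurs for some value of $\xi_\omega$, and $M<k^{5/6}$, we have
$$\beta-\alpha\le\frac{\rho}{b_{i-1}}\le\frac{\rho M}{\kappa k}\le\kappa^{-1}\rho^{-5},\qquad\frac{a_i}{M}(\beta-\alpha)\le1.$$
At that value of $\xi_\omega$ we also have $|S_\omega|\le\rho$. By \eqref{slope}, the oscillation of $\log\pi$ on $[\alpha,\beta]$ is at most $C$, so $\pi\ge c/(\beta-\alpha)$. For $v\in\mathsf E$ and $h$ as in Lemma \ref{Hess}, we obtain
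$$(v_{i-1}-v_{i+1})(t_j)^2=(h(\beta)-h(\alpha))^2\le C(\beta-\alpha)^2\int_\alpha^\beta(h')^2\pi.$$
Summing over the cells and using \eqref{HessEq} and $J\ge M^{2/3}/4$, we find
$$F(v)^2\le\frac{Ck}{J}\Big(\frac{\rho M}{k}\Big)^2\Phi''(z)[v]\le\frac{C\rho^2M^{4/3}}{k}\,\Phi''(z)[v]\le CM^{2/3}k^{-7/18}\,\Phi''(z)[v].$$
The lemma now follows from (L4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
Lemmas \ref{sparse} and \ref{dense} give $\sd(\bar X_k-\bar X_{2k})\le CM^{1/3}k^{-1/18}$ for all powers of two $k\ge k_0$. The same bound holds for $k<k_0$ with a larger $C$, because $\E Y_i(0)^2\le CM^{2/3}$ by Lemma \ref{gapMean} and (L2). Summing over $k,2k,4k,\dots$ proves the first claim, since $X_i=0$ for $i>N$. By \eqref{incr} we have $\sd(X_1(0)-\bar X_1)\le C\tau^{1/2}\le CM^{1/3}$, which gives the second.
\end{proof}

\section{Proofs of Theorems \ref{mainWalk} and \ref{mainBM}}\label{sec4}

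In Section \ref{sec4.1} we show that the centered walks are tight and that their limits have a Gibbs property. In Section \ref{sec4.2} we identify the limit, and in Section \ref{sec4.3} we pass to the Brownian ensembles.

\subsection{Tightness and the Gibbs property}\label{sec4.1}
Fix $A\ge0$, $k\in\N$ and $s<s'$. Let $g\in C([s,s'])$, and let $\vec x,\vec y\in\R^k$ satisfy $x_1>\cdots>x_k>g(s)$ and $y_1>\cdots>y_k>g(s')$. We write $\P_A^{\vec x,\vec y,g}$ for the law of $k$ independent standard Brownian bridges on $[s,s']$ from $\vec x$ to $\vec y$, reweighted in proportion to
\begin{equation}\label{weight}
W(B)=\mathbf 1\{B_1>\cdots>B_k>g\text{ on }[s,s']\}\exp\Big(-A\sum_{i=1}^k\int_s^{s'}(B_i(t)-g(t))\,\mathrm dt\Big).
\end{equation}

\begin{definition}\label{DefGibbs}
A strictly ordered ensemble $\cZ$ in $C(\N\times\R)$ has the \emph{Brownian Gibbs property with area tilt $A$} if the following holds for all $k$ and $s<s'$. Given the values of $\cZ$ outside $\ii{1,k}\times(s,s')$, the top $k$ curves on $[s,s']$ have law $\P_A^{\vec x,\vec y,g}$. Here $\vec x,\vec y$ are their endpoints and $g=\cZ_{k+1}|_{[s,s']}$.
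\end{definition}

By \cite[Lemma 2.2]{DS} this is equivalent to \cite[Definition 2.4]{DS}, in which any block of consecutive curves may be resampled. For $A=0$ it is the Brownian Gibbs property of \cite{CH}.

\begin{proposition}\label{tight}
Under the assumptions of Theorem \ref{mainWalk}, the ensembles $\cZ^m=\cX^m-\E[\cX_1^m(0)]$ are tight. Every subsequential limit $\cZ$ is stationary, satisfies $\E\cZ_1(0)=0$, and has the Brownian Gibbs property with area tilt $1/2$.
\end{proposition}
\begin{proof}
By Proposition \ref{rigid}, $\cZ_1^m(0)$ is bounded in $L^2$. By Lemma \ref{gapMean}, $\cZ_i^m(0)$ is then bounded in $L^1$ for each $i$. From \eqref{incr} and linear interpolation we have $\E|\cZ_i^m(t)-\cZ_i^m(s)|^4\le C|t-s|^2$. Kolmogorov's criterion gives tightness.

Pass to a subsequence with limit $\cZ$. Uniform integrability gives $\E\cZ_1(0)=0$. The law of $\cZ^m$ is invariant under time shifts in $M_m^{-2/3}\Z$, so $\cZ$ is stationary. For fixed $i$ and $t$, the gap $\cZ_i(t)-\cZ_{i+1}(t)$ is nonnegative, and it is log-concave by (L1) and (L2). By Lemma \ref{gapLower} it is at least $1$ with positive probability. It therefore has no atom at $0$, and $\cZ$ is almost surely strictly ordered at any fixed time.

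We now pass the Gibbs property to the limit, following the scheme of \cite[Section 3]{DS}. Fix $k$ and $s<s'$. Let $[s_m,s_m']$ be the smallest interval containing $[s,s']$ with endpoints in $M_m^{-2/3}\Z$. For large $m$ it is shorter than the period, and $N_m>k$. Condition on all coordinates other than those of the top $k$ curves inside this interval. By \eqref{Ham}, these curves are then independent rescaled random walk bridges with step density $e^{-V}$, reweighted by a functional $W_m\in[0,1]$. This functional is obtained from \eqref{weight} by using the interval $[s_m,s_m']$, the tilts $a_i^m$, and Riemann sums of mesh $M_m^{-2/3}$.

Suppose that deterministic boundary data converge, uniformly in the case of the lower curve, to $(\vec x,\vec y,g)$ as above \eqref{weight}. We claim that these conditional laws converge to $\P_{1/2}^{\vec x,\vec y,g}$. The unweighted bridges converge to Brownian bridges $B$. This is the invariance principle for bridges, which follows from Donsker's theorem and the local limit theorem for bounded densities; see \cite{Lig}. Moreover, $W_m(B^m)\to W(B)$ with $A=1/2$ whenever $B^m\to B$ uniformly, unless $B$ lies in the set $\mathcal N$ where $B_1\ge\cdots\ge B_k\ge g$ with equality somewhere.

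The set $\mathcal N$ is null. Indeed, adding $r(k+1-i)(t-s)(s'-t)$ to $B_i(t)$ for each $i$ is a Cameron--Martin shift. For a given $B$, at most one $r\in\R$ moves it into $\mathcal N$. Fubini's theorem and quasi-invariance give $\P(B\in\mathcal N)=0$. Since $\E W(B)>0$, the claim follows.

By Skorohod's theorem we may assume that $\cZ^m\to\cZ$ almost surely. The claim then applies almost surely to the random boundary data. Let $F$ be a bounded continuous function of the top $k$ curves on $[s,s']$. Let $G$ be a bounded continuous function of finitely many values at points outside $\ii{1,k}\times[s,s']$. Since $L_m/M_m^{2/3}\to\infty$, the variable $G(\cZ^m)$ is measurable with respect to the conditioning for large $m$. Bounded convergence gives
$$\E[G(\cZ)F(\cZ)]=\E\big[G(\cZ)\,\E_{1/2}^{\vec x,\vec y,g}[F]\big],$$
with the boundary data read from $\cZ$. By continuity of the curves, such $G$ generate the exterior $\sigma$-algebra. A monotone class argument identifies the conditional law in Definition \ref{DefGibbs}. In particular $\cZ$ is almost surely strictly ordered at all times.
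\end{proof}

\subsection{Identification of the limit}\label{sec4.2}
We use the main theorem of \cite{AH}, which reads as follows.

\begin{proposition}[Aggarwal--Huang]\label{AH}
Let $\mathcal L$ be an ensemble in $C(\N\times\R)$ with the Brownian Gibbs property. Suppose that for every $\varepsilon>0$ there is $K>0$ such that
$$\P\big(|\mathcal L_1(t)+2^{-1/2}t^2|\le\varepsilon t^2+K\big)\ge1-\varepsilon\quad\text{for all }t\in\R.$$
Then $\mathcal L$ has the law of $2^{-1/2}(\cA_i(t)-t^2+\mathfrak lt+\mathfrak c)$, where $(\mathfrak l,\mathfrak c)$ is a pair of random variables independent of $\cA$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mainWalk}]
Let $\cZ$ be a subsequential limit from Proposition \ref{tight}. By Brownian scaling \cite[Lemma 2.1]{DS}, the ensemble $2^{-1/2}\cZ_i(2t)$ has the Brownian Gibbs property with area tilt $2^{1/2}$. Subtracting $At^2/2$ from all curves removes an area tilt $A$ \cite[Lemma 2.4]{DS}. Hence
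$$\mathcal L_i(t)=2^{-1/2}(\cZ_i(2t)-t^2)$$
has the Brownian Gibbs property. The other hypothesis of Proposition \ref{AH} holds because $\cZ$ is stationary. We may therefore write
$$\cZ_i(2t)=\cA_i(t)+\mathfrak lt+\mathfrak c,$$
with $(\mathfrak l,\mathfrak c)$ independent of $\cA$. Both $\cZ_1$ and $\cA_1$ are stationary, so dividing by $t$ and letting $t\to\infty$ gives $\mathfrak l=0$.

It remains to show that $\mathfrak c$ is deterministic. Let $\tau_m$ be the value of $\tau$ for the $m$-th ensemble. Along a further subsequence, $\tau_mM_m^{-2/3}\to\theta\in[1/2,1]$. For fixed $k$, the variable $M_m^{-1/3}(\bar X_k-\E X_1(0))$ is the average of $\cZ_k^m$ over the grid points in $[0,\tau_mM_m^{-2/3})$. It converges in law to
$$\frac1\theta\int_0^\theta\cZ_k(t)\,\mathrm dt=\mathfrak c+\frac1\theta\int_0^\theta\cA_k(t/2)\,\mathrm dt.$$
Variance is lower semicontinuous under weak convergence. So by Proposition \ref{rigid} the left side has variance at most $Ck^{-1/9}$ when $k$ is a power of two. The two terms on the right are independent, whence $\Var\mathfrak c\le Ck^{-1/9}$. Letting $k\to\infty$ shows that $\mathfrak c$ is constant, and $\E\cZ_1(0)=0$ gives $\mathfrak c=-\E[\cA_1(0)]$.

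Thus every subsequential limit of the tight sequence $\widetilde\cX^m$ is $\cA$.
\end{proof}

\subsection{The Brownian ensembles}\label{sec4.3}
Since Theorem \ref{mainWalk} imposes no relation between the parameters, it passes to limits of walk ensembles. In this section $e^{-V}$ is the standard Gaussian density, and $\kappa\le 1/2$ is a lower bound for all the tilts.

\begin{lemma}\label{approx}
Fix $N$ and $\vec a$. For integers $q\ge2$ and $T\ge4$, consider the rescaled walk ensemble with $M=q^3$ and $L=Tq^2$. It converges weakly to $\cX^{N,\vec a}$ if we let first $q\to\infty$ and then $T\to\infty$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the $\sigma$-finite measure on loops obtained by choosing $\vec x\in\R^N$ according to Lebesgue measure and running independent Brownian bridges $B_i$ from $x_i$ to $x_i$ on $[0,T]$. The walk ensemble is the linear interpolation of $B$ on the grid $q^{-2}\Z$, under the probability measure whose density with respect to $\Lambda$ is proportional to
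$$\mathbf 1\{B_1>\cdots>B_N>0\text{ on the grid}\}\exp\Big(-\sum_{i=1}^Na_iq^{-2}\sum_{j=0}^{L-1}B_i(jq^{-2})\Big).$$
This weight is at most $\prod_i\exp(a_iT(\max|B_i-x_i|-|x_i|))$, which is $\Lambda$-integrable. Loops that are weakly but not strictly ordered above $0$ form a $\Lambda$-null set, as one sees by translating $\vec x$ in the direction $(N,N-1,\dots,1)$. By dominated convergence, the ensemble converges as $q\to\infty$ to the loop ensemble with weight
$$\mathbf 1\{B_1>\cdots>B_N>0\text{ on }[0,T]\}\exp\Big(-\sum_{i=1}^Na_i\int_0^TB_i(t)\,\mathrm dt\Big).$$

Let $F$ be a bounded measurable function of the curves on $[-s,s]$, with $2s<T$. Let $K_F$ be the bounded operator obtained by inserting $F$ in the Feynman--Kac formula for $e^{-2s\mathsf H}$, with $\mathsf H$ as in \eqref{Schr}. The expectation of $F$ in the loop ensemble is
$$\Tr\big(K_Fe^{-(T-2s)\mathsf H}\big)\big/\Tr\big(e^{-T\mathsf H}\big).$$
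The kernel of $e^{-t\mathsf H}$ is positive. It is bounded by the product of the heat kernels of the Dirichlet operators $-\frac12\partial_x^2+a_ix$ on $(0,\infty)$, which are Hilbert--Schmidt. So $e^{-t\mathsf H}$ is trace class for all $t>0$, and the lowest eigenvalue $E_0$ of $\mathsf H$ is simple. As $T\to\infty$ the ratio therefore tends to $e^{2sE_0}\langle\psi,K_F\psi\rangle$. This is the expectation of $F$ for the ground state diffusion $\cX^{N,\vec a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainBM}]
Weak convergence on $C(\N\times\R)$ is metrized by the Prokhorov distance. Fix $m$. By Lemma \ref{approx}, $\cX^m$ is the weak limit of a sequence of rescaled walk ensembles along which $M\to\infty$ and $L/M^{2/3}\to\infty$. In case (a) these have $N_m$ curves and tilts $\vec a^{\,m}$. In case (b) they have tilts $\mathfrak b_m^{i-1}/2$, and their number of curves also tends to infinity.

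Along this sequence the value of the top curve at time $0$ converges in law, and it has bounded variance by Proposition \ref{rigid}. Its mean is therefore bounded, and converges to $\E[\cX_1^m(0)]$ by uniform integrability. Hence the recentered ensembles \eqref{center} converge to $\widetilde\cX^m$.

Choose a member $\mathcal Y^m$ of this sequence such that the laws of $\widetilde{\mathcal Y}^m$ and $\widetilde\cX^m$ are within distance $1/m$. We may also require that $M\ge m$ and $L/M^{2/3}\ge m$, and in case (b) that it has at least $m$ curves. The parameters of $\mathcal Y^m$ satisfy \eqref{limits}. By Theorem \ref{mainWalk}, $\widetilde{\mathcal Y}^m$ converges to $\cA$, and so does $\widetilde\cX^m$.
\end{proof}

\end{document}
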